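\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title[A short proof of the Starr--Tian criterion]
{A short proof of the Starr--Tian criterion for separable rational connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Starr and Tian proved that a separably uniruled smooth projective variety with Picard group $\ZZ$ is separably rationally connected exactly when it has no nonzero differential form of positive degree. We give a short proof in which the obstructing form is written down directly. It needs no foliation, no descent theory and no reflexive sheaves.
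\end{abstract}

\maketitle

The purpose of this note is to prove the main theorem of \cite{ST} using only textbook facts about rational curves.

We begin with the terminology. Throughout, $X$ is a smooth projective variety over an algebraically closed field $k$ of any characteristic, and points are $k$-points.

\begin{defn}
The variety $X$ is \textbf{separably uniruled} if there are a variety $M$ and a dominant separable morphism $\PP^1\times M\to X$ that is nonconstant on each $\PP^1\times\{m\}$. It is \textbf{separably rationally connected} if one can arrange that the induced morphism $\PP^1\times\PP^1\times M\to X\times X$ is dominant and separable.

A nonconstant morphism $f:\PP^1\to X$ is a \textbf{free curve} if $f^*T_X$ is globally generated. In that case we put
$$
q(f)=h^0(\PP^1,f^*\Omega_X),
$$
and we call $f$ \textbf{very free} if $q(f)=0$.
\end{defn}

For a free curve $f$, the bundle $f^*\Omega_X$ is the direct sum of $\OO^{\oplus q(f)}$ and line bundles of negative degree. Taking exterior powers, we see that
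\begin{equation}\label{eq:binom}
h^0(\PP^1,f^*\Omega^i_X)=\binom{q(f)}{i},
\end{equation}
and that a nonzero section of $f^*\Omega^i_X$ vanishes nowhere.

Besides the semicontinuity theorem and Grauert's theorem \cite[III.12.8, III.12.9]{Hartshorne}, we use two standard facts.
\begin{enumerate}
\item[(a)] $X$ is separably uniruled if and only if it has a free curve, and separably rationally connected if and only if it has a very free curve \cite[IV.1.9, IV.3.7]{Kollar}.
\item[(b)] Let $S\to T$ be a flat projective family of reduced curves over a $k$-variety, and let $\phi:S_t\to X$ satisfy $H^1(S_t,\phi^*T_X)=0$. Then $\Hom_T(S,X\times T)$ is smooth over $T$ at $[\phi]$, with relative tangent space $H^0(S_t,\phi^*T_X)$ \cite[I.2.17, II.1.7]{Kollar}. In particular, if $f$ is free, the evaluation morphism $\PP^1\times\Hom(\PP^1,X)\to X$ is smooth along $\PP^1\times\{[f]\}$ \cite[II.3.5.4]{Kollar}.
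\end{enumerate}

In view of (a), the problem is the following.

\begin{ques}
When does a variety with a free curve have a very free curve?
\end{ques}

Shen \cite{Shen} showed that the free curves minimizing $q(f)$ determine a foliation on $X$; a relative version is in \cite{DeLand}. Using this subsheaf of $T_X$, Tian \cite{Tian} proved that in Picard number one it suffices for $T_X$ to be semistable, and Starr, Tian and Zong \cite{STZ} applied his result to weak approximation. Starr and Tian then gave a complete answer for $\Pic X\cong\ZZ$ in \cite[Theorem 3]{ST}, where it is stated in positive characteristic. Their proof, the only one we know of, again rests on Shen's construction.

\begin{theorem}[Starr--Tian]\label{thm:main}
Suppose that $X$ is separably uniruled and $\Pic X\cong\ZZ$. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ is separably rationally connected;
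\item[(ii)] $H^0(X,\Omega^i_X)=0$ for $1\le i\le\dim X$.
\end{enumerate}
\end{theorem}

\begin{rem}
Several ideas below are borrowed. Minimizing $q(f)$, comparing two minimizing curves by smoothing their union, and using the reducedness of a fiber product all come from \cite[Section 2]{Shen}. Obtaining a form from a line bundle of degree zero comes from \cite{ST}. Our change is to pass to $\Omega^q_X$ at the outset, where $q$ is the minimum. A minimizing curve then carries just one section up to a scalar, and the ratios of its coordinates turn out to be the coefficients of a rational form on $X$.
\end{rem}

We need the simplest case of the smoothing of trees of free curves \cite[II.7.6]{Kollar}, and we include the argument.

\begin{lem}\label{lem:glue}
Let $C=C_1\cup C_2$ be two copies of $\PP^1$ joined at a node, and let $\phi:C\to X$ be free on both components. For every vector bundle $E$ on $X$ there is a free curve $g$, numerically equivalent to $\phi_*[C]$, with
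$$
h^0(\PP^1,g^*E)\le h^0(C,\phi^*E).
$$
\end{lem}

\begin{proof}
Identify $C$ with the fiber $S_0$ of the family of conics $S=\{xy=tz^2\}\subset\PP^2\times\Aff^1$. The point $c=[1:0:0]$ is a smooth point of every fiber; say $c\in C_1$. If $v$ is the node, then $\phi^*T_X(-c)$ is an extension of $\phi^*T_X|_{C_1}(-c)$ by $\phi^*T_X|_{C_2}(-v)$, and both are sums of line bundles of degree $\ge-1$. Hence $H^1(C,\phi^*T_X(-c))=0$, and so $H^1(C,\phi^*T_X)=0$.

By (b), every neighborhood of $[\phi]$ in $\Hom_{\Aff^1}(S,X\times\Aff^1)$ contains a morphism $g:S_t\cong\PP^1\to X$ with $t\ne0$. In a small enough neighborhood, $g$ has the numerical class of $\phi$, and semicontinuity gives both the stated inequality and $H^1(S_t,g^*T_X(-c))=0$. The latter means that $g$ is free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a free curve $f$ for which $q=q(f)$ is as small as possible. By (a), condition (i) says that $q=0$. By (b) and semicontinuity, $[f]$ has a smooth irreducible open neighborhood $M\subset\Hom(\PP^1,X)$ consisting of free curves $f'$ with $q(f')=q$. The evaluation morphism
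$$
e:Y=\PP^1\times M\to X
$$
is smooth, hence dominant. If $q=0$, then by \eqref{eq:binom} every form of positive degree vanishes on $e(Y)$, and (ii) holds.

Suppose that $q>0$. We shall construct a nonzero section of $E=\Omega^q_X$. By \eqref{eq:binom}, the bundle $e^*E$ has a one-dimensional space of sections on each fiber of $Y\to M$. By Grauert's theorem, after shrinking $M$ around $[f]$ there is a section $s\in H^0(Y,e^*E)$ that spans this space on each fiber. In particular $s$ vanishes nowhere.

\smallskip
\emph{Step 1: if $e(y)=e(y')$, then $s(y)$ and $s(y')$ are linearly dependent.}
Take copies of the fibers of $Y\to M$ through $y$ and $y'$, and join them at these points to get $\phi:C\to X$. Every free curve $g$ has $q(g)\ge q$, so $h^0(\PP^1,g^*E)\ge1$ by \eqref{eq:binom}. By Lemma \ref{lem:glue}, $\phi^*E$ therefore has a nonzero section. It restricts to $\lambda s$ and $\lambda's$ on the two components, with $\lambda,\lambda'\in k$ not both zero. At the node we get $\lambda s(y)=\lambda's(y')$.

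\smallskip
\emph{Step 2: $s$ is proportional to a rational form on $X$.}
Choose nonempty affine open sets $\Spec A\subset X$ and $\Spec B\subset e^{-1}(\Spec A)$ such that $E$ has a basis $\eta_1,\dots,\eta_N$ over $\Spec A$. Write $s=\sum_j s_j\,e^*\eta_j$ with $s_j\in B$ and, say, $s_1\neq0$. By Step 1, the functions
$$
s_1\otimes s_j-s_j\otimes s_1\in B\otimes_AB
$$
vanish at every point. Since $e$ is smooth, $B\otimes_AB$ is smooth over $k$, hence reduced, so these functions are zero. Thus $s_1\otimes s_j=s_j\otimes s_1$ in $k(Y)\otimes_{k(X)}k(Y)$. Two vectors $a,b$ in a vector space with $a\otimes b=b\otimes a$ are linearly dependent, so $s_j/s_1\in k(X)$. Hence
$$
\omega=\sum_j\frac{s_j}{s_1}\,\eta_j
$$
is a nonzero rational section of $E$, and $e^*\omega=s/s_1$ as rational sections of $e^*E$.

\smallskip
\emph{Step 3: the divisor of $\omega$ is principal.}
Let $D$ be the divisor of zeros and poles of $\omega$. Its multiplicity along a prime divisor is the least order of the coefficients of $\omega$ in a local basis of $E$. Then $\omega$ is a regular section of $E(-D)$, whose zero locus $Z$ has codimension at least two. The pullback of this section lies in the subbundle $s\otimes e^*\OO_X(-D)$ generically, hence everywhere. So it equals $s\otimes u$ for a section $u$ of the line bundle $e^*\OO_X(-D)$.

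The zero locus of $u$ is $e^{-1}(Z)$, which contains no divisor because $e$ is flat. It is therefore empty, and in particular $D\cdot f=0$. Since $\Pic X\cong\ZZ$ and $f$ is nonconstant, this forces $\OO_X(D)\cong\OO_X$. Thus $\Omega^q_X\cong E(-D)$ has a nonzero section, and (ii) fails.
\end{proof}

\begin{rem}
The proof in \cite{ST} builds a subsheaf of $\Omega_X$ of rank $q$. It quotes \cite[Proposition 2.2]{Shen}, which identifies the positive parts of $T_X$ along two curves by computing $H^1$ of a twist of $T_X$ on their union. It then quotes \cite[Proposition 2.5]{Shen}, which assembles these subspaces into a subbundle by faithfully flat descent. Finally it takes a saturated extension, restricts it to a general minimizing curve, and forms the reflexive hull of its top exterior power.

Here that subsheaf is never constructed. The comparison of two curves needs only the existence of one section. What remains of descent is the identity $a\otimes b=b\otimes a$ in a vector space, and the extension to $X$ consists of clearing the denominators of one rational form.
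\end{rem}

The applications in \cite{ST} to torsion orders, specialization and weak approximation use only the statement of Theorem \ref{thm:main}, so we do not repeat them. We record instead a bound that can be read off from the proof.

\begin{cor}
Suppose that $\Pic X\cong\ZZ$ and $H^0(X,\Omega^i_X)=0$ for all $i>0$. If $X$ has a free curve $f$ of degree $d$ with respect to an ample line bundle, then it has a very free curve of degree at most $2^{q(f)}d$.
\end{cor}

\begin{proof}
We use induction on $q(f)$, and may assume that $q(f)$ is positive and minimal among free curves of degree $d$. The proof above uses minimality only against curves of degree $d$, to choose $M$, and against curves of degree $2d$, in Step 1. Since $\Omega_X^{q(f)}$ has no nonzero section, some free curve $g$ of degree $2d$ must have $q(g)<q(f)$. Apply the induction hypothesis to $g$.
\end{proof}

We close with a comment on larger Picard groups. The hypothesis $\Pic X\cong\ZZ$ entered only at the end of Step 3.

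\begin{rem}
Suppose instead that $N_1(X)_\QQ$ is spanned by free curves $g_1,\dots,g_r$, with $r\ge1$, and let $f_0$ be a minimizing curve. Evaluation morphisms have open images, so after small deformations $f_0$ and $g_1$ meet. A section of $\Omega_X$ on their nodal union is determined by its restriction to $f_0$. Hence Lemma \ref{lem:glue}, with $E=\Omega_X$, gives a minimizing curve of class $[f_0]+[g_1]$. Repeating this, we may run the proof with $[f]=[f_0]+\sum_i[g_i]$.

If $q>0$, we obtain $\OO_X(D)\subset\Omega^q_X$ with $D\cdot f=0$. Restricting this inclusion to a general deformation of a free curve $g$ shows that $D\cdot g\le0$. So $D\cdot g_i=0$ for all $i$, and $D$ is numerically trivial. Thus (i) and (ii) remain equivalent, provided that every numerically trivial line bundle on $X$ is trivial. The variant \cite[Theorem 12]{ST} is stated without this proviso, and we do not reprove it in that generality.
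\end{rem}

\end{document}
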